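\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\QDM}{\mathit{QDM}}
\newcommand{\FH}{\mathit{FH}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Res}{\operatorname{Res}}
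\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fps}[1]{[\![#1]\!]}
\newcommand{\fls}[1]{(\!(#1)\!)}

\begin{document}

\title[Mirror transformations by cancellation of poles]
{Generalized Mirror Transformations by Cancellation of Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iritani showed that the equivariant Floer cohomology of a projective toric
manifold $X$ with a split vector bundle $\mV$ reconstructs the twisted big
quantum $D$-module of $(X,\mV)$, provided that $X$ embeds suitably in a toric
manifold with nef first Chern class. We give a short proof which is valid for
every $X$. We apply the fundamental solution of the quantum differential
equation to the torus-equivariant $I$-function. The poles at $\hbar\neq0$
cancel in pairs. Batyrev's relations show, order by order, that the pole at
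$\hbar=0$ is simple, so that the mirror map removes it. The proof uses no
earlier mirror theorem, no quantum Riemann--Roch theorem, no graph spaces and
no shift operators.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Givental \cite{giv-hom} proposed to obtain the quantum $D$-module (QDM) of a
symplectic manifold from $S^1$-equivariant Floer theory on its loop space. For
a smooth projective toric variety $X$ and a sum $\mV$ of line bundles, the
Floer side was constructed by Iritani \cite{iri-efc,iri-gmt}. It is a
$D$-module $\FH=\FH^*_{T^2}(L_{X/\mV})$ in the Novikov variables $Q$,
generated by a hypergeometric series $I$. Under nefness assumptions, Givental's
mirror theorem \cite{giv-toric} identifies $\FH$ with the small QDM after a
change of variables.

Without these assumptions one needs a \emph{generalized mirror transformation},
which goes back to Jinzenji \cite{jinzenji}. In the formulation of
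\cite{iri-gmt}, one changes the frame of $\FH$, extends the connection over
the whole of $H^*(X)$, and passes to flat co-ordinates. The main theorem of
that paper \cite[Theorem 5.8]{iri-gmt} says that the outcome is the big QDM of
$X$ twisted by the equivariant Euler class of $\mV$. It assumes that $X$ is a
complete intersection of nef toric divisors in a smooth projective toric
variety $Y$ with $c_1(Y)$ nef. Its proof combines the mirror theorem for $Y$,
the quantum Lefschetz theorem of Coates and Givental \cite{cg}, the
functoriality of virtual classes \cite{kkp}, and a factorization of
exponentials of differential operators.

Later mirror theorems made $Y$ unnecessary. Those proved by localization have
two parts. The first is Givental's recursion for the poles at $\hbar\ne0$,
which is elementary. The second controls the pole at $\hbar=0$. For this part,
Brown \cite{brown} and Coates, Corti, Iritani and Tseng \cite{ccit-stacks}
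characterize the Lagrangian cone by its restrictions to the fixed loci and
apply quantum Riemann--Roch there. Ciocan-Fontanine and Kim \cite{cfk},
following Givental, derive a polynomiality property from graph spaces and
prove a uniqueness lemma. The shortest earlier proof that we know is a
different one, by Iritani \cite{iri-shift}. It constructs shift operators on
big quantum cohomology from Seidel spaces, computes them by localization, and
integrates the resulting vector fields with prescribed asymptotics. It treats
$\mV=0$; the twist is then supplied by \cite{ccit-tw}, which rests on quantum
Riemann--Roch.

In this paper we show that the second part of the localization proofs can be
replaced by a one-paragraph induction. Let $L(t)$ be the fundamental solution
of the twisted QDM. The theorem reduces to finding a class $\tau=\tau(Q)$ for
which
\[
\Upsilon=L(\tau)\,I
\]
has no negative powers of $\hbar$. Working equivariantly for the torus of $X$,
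we argue in three steps.
\begin{enumerate}
\item Choose $\tau$ so that $\Upsilon$ has no $\hbar^{-1}$ term.
\item Each cover of an invariant curve gives a pole of $I$ at one end of the
curve and a pole of $L$ at the other. They cancel in $\Upsilon$, so only
$\hbar=0$ can be a pole.
\item The differential equations of $I$ pass to $\Upsilon$. They show that, in
the lowest order in $Q$ where there is a pole, the pole is simple. This
contradicts (1).
\end{enumerate}
This proves the theorem of \cite{iri-gmt} for all $X$ and $\mV$
(Theorem \ref{thm:main}), and the twist needs no separate argument. We quote
only textbook toric geometry, the differential equations of $L$, and the
virtual localization formula on the spaces of stable maps to $X$ itself.

The statement is not new, in view of the works above, several of which also
cover bundles, stacks or non-compact targets. Most of our ingredients have a
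history too. Lemmas \ref{lem:Ipoles} and \ref{lem:Lpoles} are Givental's
recursions \cite{giv-eq,giv-toric}, which we reprove. The cancellation in (2)
is implicit in his polynomiality condition, and a similar one occurs for
central charges in Milanov's work \cite{milanov}. The series $\Upsilon$ is the
usual positive factor of a Birkhoff factorization \cite{cg,guest,iri-shift}.
The equations in (3) are the differential form of Batyrev's relations
\cite{batyrev,giv-toric}, and (3) can be viewed as a first-order version of
the asymptotic expansion of flat sections at a semisimple point
\cite{giv-ell}. What we have not found in the literature is the observation
that these equations, applied to $\Upsilon$, suffice to finish the proof.

Section \ref{sec:qdm} recalls twisted QDMs, and Section \ref{sec:floer}
describes $I$ and $\FH$. Section \ref{sec:rec} recalls the generalized mirror
transformation and shows how to recognize its outcome. Steps (1)--(3) are
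carried out in Section \ref{sec:proof} and illustrated in
Section \ref{sec:ex}.

\section{Twisted QDMs}\label{sec:qdm}

In this section we fix notation and state the formal properties of genus zero
Gromov--Witten theory that we use.

\subsection{Twisted quantum cohomology}
Let $X$ be a smooth projective toric variety, let
$\mV=\mV_1\oplus\dots\oplus\mV_l$ be a sum of line bundles, and put
$H=H^*(X,\C)$. Fix a basis $p_0=1,p_1,\dots,p_s$ of $H$ such that
$p_1,\dots,p_r$ is a nef basis of $H^2(X,\Z)$, and write $t=\sum_it^ip_i$. We
identify $d\in H_2(X,\Z)$ with the vector of the integers $d_a=p_a\cdot d$,
$1\le a\le r$. Put $|d|=\sum_ad_a$ and $Q^d=\prod_a(Q^a)^{d_a}$, and let
$\frm$ be the ideal $(Q^1,\dots,Q^r)$. The coefficient of $Q^d$ in a series
$f$ is written $f_d$. For a class $x$ of degree two, define operators
\[
\partial_xQ^d=(x\cdot d)\,Q^d,\qquad \hat x=\hbar\partial_x+x\cup{},
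\]
and abbreviate $\partial_{p_a}$ to $\partial_a$.

The ground ring is $K=\C\fls{\lambda^{-1}}$. If all $\mV_j$ are nef we also
allow $K=\C[\lambda]$, and if $\mV=0$ we also allow $K=\C$. For a vector space
$M$, the symbol $M_K$ means $M\fls{\lambda^{-1}}$, $M[\lambda]$ or $M$
accordingly. Put
\[
\mO^\hbar=\C[\hbar]_K\fps{Q},\qquad
\mD=\mO^\hbar\langle P_1,\dots,P_r\rangle,
\]
where the $P_a$ commute and $[P_a,f]=\hbar\partial_af$ for $f\in\mO^\hbar$.

Let $\be(E)=\sum_{i\ge0}\lambda^{\operatorname{rank}E-i}c_i(E)$. The twisted
correlators $\langle\cdots\rangle_{n,d}$ are integrals against
$\be(R\pi_*f^*\mV)\cap[\overline M_{0,n}(X,d)]^{\rm vir}$, where $\pi$ is the
universal curve and $f$ the universal map. The twisted pairing is
$(a,b)=\int_Xa\,b\,\be(\mV)$, and the quantum product is defined by
\[
(a*_tb,c)=\sum_{n,d}\frac{Q^d}{n!}\langle a,b,c,t,\dots,t\rangle_{n+3,d}.
\]
It has unit $1$ and reduces to the cup product at $Q=0$.

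\subsection{QDM and fundamental solution}
The \emph{big QDM} $\QDM=\QDM_{\be}(X,\mV)$ is the module
$H[\hbar]_K\fps{Q,t}$ with the operators
\begin{equation}\label{eq:dubrovin}
\hbar\partial_a+p_a*_t\quad(1\le a\le r),\qquad
\hbar\frac{\partial}{\partial t^i}+p_i*_t\quad(0\le i\le s).
\end{equation}
Its \emph{fundamental solution}
$L(t)\in\End(H)\fps{\hbar^{-1}}_K\fps{Q,t}$ is defined by
\begin{equation}\label{eq:L}
(L(t)a,b)=(a,b)+\sum_{(n,d)\ne(0,0)}\frac{Q^d}{n!}
\Bigl\langle\frac{a}{-\hbar-\psi_1},b,t,\dots,t\Bigr\rangle_{n+2,d}.
\end{equation}
Thus the terms of $L(t)a$ are push-forwards along $\ev_2$, with the twisting
class $\be(R\pi_*f^*\mV-\ev_2^*\mV)$. If all $\mV_j$ are nef, this is the
class $\be$ of a vector bundle, so $L$ is defined over $\C[\lambda]$. The same
applies to $*_t$.

The following standard facts come from the string and divisor equations and
the topological recursion relations; see \cite{giv-eq},
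\cite[Section 1]{pand} and \cite{cg}.

\begin{proposition}\label{prop:standard}
The operators \eqref{eq:dubrovin} commute. We have
$L(t)|_{Q=0}=e^{-t/\hbar}$ and, for every class $x$ of degree two,
\[
\hbar\frac{\partial L}{\partial t^i}+p_i*_tL=0,\qquad
(\hbar\partial_x+x*_t)\circ L=L\circ\hat x .
\]
If a torus $T$ acts on $(X,\mV)$, the same holds with $H^*_T(X)$ in place of
$H$. Setting the equivariant parameters of $T$ to zero recovers the
non-equivariant $*_t$ and $L$.
\end{proposition}

For $\tau\in\frm H_K\fps{Q}$, let $\tau^*\QDM$ be the restriction of $\QDM$ to
the locus $t=\tau(Q)$. This is the $\mD$-module $H[\hbar]_K\fps{Q}$ on which
$P_a$ acts by $\nabla_{p_a}$, where
\[
\nabla_x=\hbar\partial_x+(x+\partial_x\tau)*_\tau .
\]
Note that $\nabla_x-\hat x$ is a matrix which is independent of $\hbar$ and
vanishes at $Q=0$. Proposition \ref{prop:standard} and the chain rule give
\begin{equation}\label{eq:intertwine}
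\nabla_x\circ L(\tau)=L(\tau)\circ\hat x .
\end{equation}

\section{Equivariant Floer Cohomology}\label{sec:floer}

In this section we express both $I$ and $\FH$ through one hypergeometric term
$\Gamma_d$, and derive the relations that they satisfy.

\subsection{Toric varieties}
Let $b_1,\dots,b_N$ be the primitive generators of the rays of the fan of $X$,
let $D_1,\dots,D_N$ be the toric divisors, and put $u_i=[D_i]$. We regard
cones as subsets of $\{1,\dots,N\}$. We use the following facts \cite{cls}.
\begin{itemize}
\item[(T1)] The map $d\mapsto(u_i\cdot d)_{i\le N}$ identifies $H_2(X,\Z)$
with the lattice of linear relations among the $b_i$.
\item[(T2)] $H$ is the quotient of $\operatorname{Sym}H^2(X)$ by the products
$\prod_{i\in S}u_i$, where $S\subset\{1,\dots,N\}$ is not a cone.
\item[(T3)] If $\sigma$ is a maximal cone, the classes $[D_i]$ with
$i\notin\sigma$ form a basis of $H^2(X)$, and every nef class is a
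non-negative combination of them.
\end{itemize}
Call $d$ \emph{admissible} if $\{i\le N\mid u_i\cdot d<0\}$ is a cone. By (T3),
an admissible $d$ is non-negative on nef classes, and so lies in $\N^r$. By
(T2) we can fix polynomials $\theta_0,\dots,\theta_s$ with
$\theta_i(p_1,\dots,p_r)=p_i$.

\subsection{The $I$-function}
Put $u_{N+j}=c_1(\mV_j)$ and $u=(u_1,\dots,u_{N+l})$. Let
$x=(x_1,\dots,x_{N+l})$ be independent variables, and let $x+d\hbar$ denote
the tuple with entries $x_i+(u_i\cdot d)\hbar$. Define
\[
[y]_n=\frac{\prod_{k\le n}(y+k\hbar)}{\prod_{k\le0}(y+k\hbar)}\quad(n\in\Z),
\qquad
\Gamma_d(x)=\frac{\prod_{j>N}[x_j+\lambda]_{u_j\cdot d}}
{\prod_{i\le N}[x_i]_{u_i\cdot d}} .
\]
Since $[y]_{m+n}=[y]_m[y+m\hbar]_n$, we have
\begin{equation}\label{eq:cocycle}
\Gamma_{d+d'}(x)=\Gamma_d(x)\,\Gamma_{d'}(x+d\hbar).
\end{equation}
Factors $(x_j+\lambda+k\hbar)^{-1}$ are always expanded in $\lambda^{-1}$. The
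remaining denominators of $\Gamma_d$ are the $x_i+k\hbar$ with $i\le N$ and
$1\le k\le u_i\cdot d$, so we may substitute $x=u$. If $i\le N$ and
$u_i\cdot d<0$, then $x_i$ occurs in the numerator. Hence $\Gamma_d(u)=0$
unless $d$ is admissible, and we obtain the \emph{$I$-function}
\[
I=\sum_{d\in H_2(X,\Z)}\Gamma_d(u)\,Q^d\ \in\ H\fls{\hbar^{-1}}_K\fps{Q},
\qquad I|_{Q=0}=1 .
\]

\begin{lemma}[Batyrev's relations]\label{lem:batyrev}
Suppose that $S\subset\{1,\dots,N\}$ is not a cone. There are
$\beta\in\N^r\setminus\{0\}$ and $g,h\in\C[x,\lambda,\hbar]$, with $h$
invertible in $\C[x,\hbar]_K$, such that
\begin{align}
h(x)\prod_{i\in S}x_i&=g(x)\,\Gamma_{-\beta}(x),\label{eq:bat1}\\
h(\hat u)\prod_{i\in S}\hat u_i\;I&=g(\hat u)\,Q^\beta I.\label{eq:bat2}
\end{align}
\end{lemma}

\begin{proof}
Write $\sum_{i\in S}b_i-\sum_{i\in\sigma}n_ib_i=0$ with $\sigma$ a cone and
$n_i\in\N$. Let $\beta$ be the class of this relation. It is admissible, and
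it is non-zero because $S\not\subset\sigma$. For $i\le N$, either
$u_i\cdot\beta\le0$, or $u_i\cdot\beta=1$ and $i\in S$. So the numerator of
$\Gamma_{-\beta}$ is the product of some distinct $x_i$ with $i\in S$ and of
\[
h=\prod_{j>N,\ u_j\cdot\beta<0}[x_j+\lambda]_{-u_j\cdot\beta}.
\]
This gives \eqref{eq:bat1}. The polynomial $h$ is monic in $\lambda$, and
$h=1$ if all $\mV_j$ are nef, so $h$ is invertible. Now replace $x$ by
$x+d\hbar$ in \eqref{eq:bat1}, multiply by $\Gamma_d(x)$, apply
\eqref{eq:cocycle} and put $x=u$. The result is the coefficient of $Q^d$ in
\eqref{eq:bat2}.
\end{proof}

\subsection{Floer cohomology and the localization map}
We recall the definition from \cite[Section 3]{iri-gmt} in algebraic form. Let
$U_i$ be the linear form in $P_1,\dots,P_r$ with $U_i(p)=u_i$. The
semi-infinite cohomology of the loop space model is defined inside a direct
limit of copies of $\C[P,\lambda,\hbar]$. The transition maps multiply by
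Euler classes, which are products of factors $U_i-k\hbar$ for $i\le N$ and
$U_j+\lambda-k\hbar$ for $j>N$. The limit therefore embeds in the field of
rational functions, with the Floer fundamental class $\Delta$ going to $1$. In
these terms $P_a$ acts by multiplication, and the covering transformations act
by
\[
Q^\beta\cdot f(P)=f(P-\beta\hbar)\,\Gamma_{-\beta}(U).
\]

\begin{definition}\label{def:FH}
Let $R=\C[P,\hbar]_K$ and
$\mF=\sum_{\beta\in\N^r}R\,\Gamma_{-\beta}(U)\subset\operatorname{Frac}R$. The
\emph{equivariant Floer cohomology} is the $\mD$-module
$\FH=\varprojlim_n\mF/\frm^n\mF$.
\end{definition}

The \emph{localization map} is $\Loc(f)=\sum_d\Loc_d(f)Q^d$, where $\Loc_d(f)$
is the value of $f(P+d\hbar)\Gamma_d(U)$ at $P=p$. By \eqref{eq:cocycle} this
value is defined for $f\in\mF$, and
\[
\Loc\bigl(g(P)\,Q^\beta\Delta\bigr)=g(\hat p)\,Q^\beta I\qquad(g\in R).
\]
So $\Loc$ extends to an $\mO^\hbar$-linear map
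$\FH\to H\fls{\hbar^{-1}}_K\fps{Q}$, which takes $\Delta$ to $I$ and $P_a$ to
$\hat p_a$.

\begin{proposition}\label{prop:free}
The elements $\theta_i(P)\Delta$ form an $\mO^\hbar$-basis of $\FH$. In
particular $\Loc_0$ induces an isomorphism $\FH/\frm\FH\cong H[\hbar]_K$.
\end{proposition}

\begin{proof}
The $R$-module $\mF/\frm\mF$ is generated by $\Delta$. By \eqref{eq:bat1} it
is killed by $\prod_{i\in S}U_i$ whenever $S$ is not a cone. By (T2) it is
then spanned over $\C[\hbar]_K$ by the $\theta_i(P)\Delta$. These elements
therefore span $\mF/\frm^n\mF$ over $\mO^\hbar/\frm^n$. They are independent
there, because $\Loc(\theta_i(P)\Delta)\equiv p_i$ modulo $\frm$. Now pass to
the limit.
\end{proof}

\begin{remark}
For $K=\C\fls{\lambda^{-1}}$, Definition \ref{def:FH} reads the extension of
scalars in \cite[Definition 3.2]{iri-gmt} as completed in $\lambda^{-1}$. This
is needed for the rank to be $\dim H$, as it is stated to be there. Indeed,
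for $(\Proj^1,\mO(-1))$ the uncompleted version of $\mF/\frm\mF$ is
$\C[\hbar]_K[P]/(P^2(\lambda-P+\hbar))$, of rank three. On either reading the
image of $\Loc$ is the module $\mD I$ generated by $I$. This is the module
treated in the proof in \cite{iri-gmt}, and it is isomorphic to our $\FH$.
\end{remark}

\section{Reconstruction}\label{sec:rec}

We now state the procedure of \cite[Definition 4.12]{iri-gmt} for $\FH$, with
the frame $\Phi_0=\Loc_0^{-1}$ at $Q=0$ and the element $e_0=[\Delta]$, which
$\Loc_0$ identifies with $1\in H$.

\begin{definition}\label{def:gmt}
The \emph{generalized mirror transformation} consists of three steps.
\begin{itemize}
\item[(i)] \emph{Canonical frame.} Find an $\mO^\hbar$-linear isomorphism
$\Phi\colon H[\hbar]_K\fps{Q}\to\FH$, equal to $\Phi_0$ modulo $\frm$, under
which $P_a$ becomes $\hbar\partial_a+A_a(Q)$ with $A_a$ independent of $\hbar$.
\item[(ii)] \emph{Extension.} Find commuting operators
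$\hbar\partial_a+A_a(Q,t)$ and $\hbar\,\partial/\partial t^i+\Omega_i(Q,t)$,
with $A_a,\Omega_i\in\End(H)_K\fps{Q,t}$, such that $A_a(Q,0)=A_a(Q)$ and
$\Omega_i1=p_i$.
\item[(iii)] \emph{Flat co-ordinates.} Find $\hat t=t+\rho(Q)$, with
$\rho(0)=0$, such that the new connection matrices
$\hat A_a=A_a-\sum_i(\partial_a\rho^i)\Omega_i$ satisfy $\hat A_a1=p_a$.
\end{itemize}
Its outcome is the module $H[\hbar]_K\fps{Q,\hat t}$ with the connection
matrices $\hat A_a$, $\Omega_i$.
\end{definition}

We need no general existence theorem for these steps, because the QDM itself
will solve them. Only uniqueness is required. The arguments for it are the
usual ones; compare \cite{guest,iri-gmt} for (i) and \cite{km,hm,iri-gmt} for
(ii).

\begin{proposition}\label{prop:recognize}
Suppose that, for some $\tau\in\frm H_K\fps{Q}$, there is an isomorphism of
$\mD$-modules $\Phi\colon\tau^*\QDM\to\FH$ equal to $\Phi_0$ modulo $\frm$.
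Then each step of Definition \ref{def:gmt} has exactly one solution, and the
outcome is $\QDM$.
\end{proposition}

\begin{proof}
A solution is given by $\Phi$ and
\[
A_a=(p_a+\partial_a\tau)*_{t+\tau},\qquad\Omega_i=p_i*_{t+\tau},\qquad
\rho=\tau .
\]
It has $\hat A_a=p_a*_{\hat t}$ and $\Omega_i=p_i*_{\hat t}$, which is
\eqref{eq:dubrovin}. It remains to prove uniqueness. Note that any solution
has $A_a(0)=p_a\cup{}$.

(i) Two canonical frames differ by a matrix $G\equiv\id$ modulo $\frm$ with
$\hbar\partial_aG=GA'_a-A_aG$. If $G\neq\id$, take $d\ne0$ with $G_d\ne0$ and
$|d|$ minimal, and take $a$ with $d_a\ne0$. Then $d_a\hbar G_d+[p_a,G_d]$ is
independent of $\hbar$. The coefficient of each power of $\lambda$ in $G_d$ is
a polynomial in $\hbar$, and the top term of a non-zero one gives a
contradiction.

(ii) Commutativity gives $[A_a,A_b]=[A_a,\Omega_i]=0$ and
$\partial A_a/\partial t^i=\partial_a\Omega_i$. The vectors $\theta_k(A)1$
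form a basis, since they equal $p_k$ at $Q=t=0$, and
$\Omega_i\theta_k(A)1=\theta_k(A)p_i$. So the $A_a$ modulo $(t)^n$ determine
the $\Omega_i$ modulo $(t)^n$. These in turn determine the $A_a$ modulo
$(t)^{n+1}$.

(iii) The condition says that $\partial_a\rho=A_a1-p_a$ for all $a$, which
determines $\rho$.
\end{proof}

\section{The Proof by Cancellation of Poles}\label{sec:proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $X$ be any smooth projective toric variety and $\mV$ any sum of line
bundles on $X$. The generalized mirror transformation of
$\FH^*_{T^2}(L_{X/\mV})$, with $\Phi_0=\Loc_0^{-1}$ and $e_0=[\Delta]$, is well
defined, and its outcome is $\QDM_{\be}(X,\mV)$.
\end{theorem}

We deduce this from the following statement.

\begin{theorem}\label{thm:poly}
There is a class $\tau\in\frm H_K\fps{Q}$ such that $\Upsilon=L(\tau)I$ lies
in $H[\hbar]_K\fps{Q}$.
\end{theorem}

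\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:intertwine}, the $\mO^\hbar$-linear map $L(\tau)\circ\Loc$ takes
$P_a$ to $\nabla_{p_a}$. It sends the basis element $\theta_i(P)\Delta$ of
$\FH$ to $\theta_i(\nabla_{p_1},\dots,\nabla_{p_r})\Upsilon$, which lies in
$H[\hbar]_K\fps{Q}$ and equals $p_i$ modulo $\frm$. So it is an isomorphism
$\FH\to\tau^*\QDM$, equal to $\Loc_0$ modulo $\frm$. Apply
Proposition \ref{prop:recognize} to its inverse.
\end{proof}

It suffices to prove the equivariant version of Theorem \ref{thm:poly} and
then set the equivariant parameters to zero. Let $T$ be the dense torus of
$X$, lift its action to each $\mV_j$, and put $H_T=H_T^*(X)$. From now on $u$,
$I$, $L$ and $\nabla$ are $T$-equivariant. We still have
$\prod_{i\in S}u_i=0$ when $S$ is not a cone, since the divisors $D_i$,
$i\in S$, have no common point. So $I$, expanded at $\hbar=\infty$, lies in
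$H_T\fls{\hbar^{-1}}_K\fps{Q}$. Equations \eqref{eq:intertwine} and
\eqref{eq:bat2} hold with the same proofs.

\subsection{The mirror map}
Let $\tau\in\frm(H_T)_K\fps{Q}$ and $\Upsilon=L(\tau)I$. Since
$L(t)|_{Q=0}=e^{-t/\hbar}$ and $I|_{Q=0}=1$, we have $\Upsilon_0=1$ and, for
$d\ne0$,
\[
\Upsilon_d=-\tau_d/\hbar+
\bigl(\text{terms depending only on the $\tau_{d'}$ with $|d'|<|d|$}\bigr).
\]
Hence there is a unique $\tau$ such that
\begin{equation}\label{eq:nores}
\text{the coefficient of $\hbar^{-1}$ in $\Upsilon$ is zero.}
\end{equation}
We fix this $\tau$. Its construction does not invert the equivariant
parameters of $T$. It remains to show that $\Upsilon$ has no negative powers
of $\hbar$ at all.

\subsection{Poles away from $\hbar=0$}
Let $\F$ be the fraction field of $H^*_T({\rm pt})$. We identify the fixed
points of $X$ with the maximal cones $\sigma$. Restriction to them embeds
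$H_T$ in $H_T\otimes\F=\bigoplus_\sigma\F\phi_\sigma$, where $\phi_\sigma$
restricts to $1$ at $\sigma$ and to $0$ at the other fixed points. Thus
\begin{equation}\label{eq:sum}
\Upsilon=\sum_\sigma I^\sigma L^\sigma,\qquad
I^\sigma=I|_\sigma,\quad L^\sigma=L(\tau)\phi_\sigma .
\end{equation}
We shall see that the coefficient of each monomial $Q^d\lambda^k$ in
$I^\sigma$ and $L^\sigma$ is a rational function of $\hbar$ over $\F$. Poles
and residues always refer to these coefficients, and to finite values of
$\hbar$. In particular, the factors of $\Gamma_d$ that contain $\lambda$ have
no poles.

For $i\le N$ we have $u_i|_\sigma=0$ if $i\notin\sigma$. The $u_i|_\sigma$
with $i\in\sigma$ are the weights of $T_\sigma X$, and they are linearly
independent. Each is the tangent weight of one invariant curve through
$\sigma$.

An \emph{edge} $\eps\colon\sigma\to\sigma'$ is an invariant curve
$C\cong\Proj^1$, oriented from its fixed point $\sigma$ to its fixed point
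$\sigma'$, together with an integer $m\ge1$. It determines the $m$-fold cover
$f_\eps\colon\Proj^1\to C$ totally ramified over $\sigma$ and $\sigma'$, of
class $d_\eps=m[C]$. The \emph{weight} $\omega$ of $\eps$ is $1/m$ times the
weight of $T_\sigma C$. The domain of $f_\eps$ has tangent weight $\omega$
over $\sigma$ and $-\omega$ over $\sigma'$. Localization on $C$ gives
\begin{equation}\label{eq:shift}
u_i|_\sigma=u_i|_{\sigma'}+(u_i\cdot d_\eps)\,\omega\qquad(1\le i\le N+l).
\end{equation}
The independence of the tangent weights has the following consequence.
\begin{itemize}
\item[$(*)$] The edges leaving $\sigma$ have the weights $u_i|_\sigma/m$, and
those entering $\sigma$ have the weights $-u_i|_\sigma/m$, where $i\in\sigma$
and $m\ge1$. All these weights are distinct and non-zero.
\end{itemize}
For an edge $\eps\colon\sigma\to\sigma'$ of weight $\omega$, put
\[
c_\eps=Q^{d_\eps}\Res_{\hbar=\omega}\Gamma_{d_\eps}(u|_{\sigma'}).
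\]

\begin{lemma}\label{lem:Ipoles}
The non-zero poles of $I^{\sigma'}$ are simple and lie at weights of edges
entering $\sigma'$. For $\eps\colon\sigma\to\sigma'$ of weight $\omega$,
\[
\Res_{\hbar=\omega}I^{\sigma'}=c_\eps\,I^\sigma|_{\hbar=\omega}.
\]
\end{lemma}

\begin{proof}
The denominators of $\Gamma_d(u|_{\sigma'})$ are the $u_i|_{\sigma'}+k\hbar$
with $i\le N$ and $1\le k\le u_i\cdot d$. So $(*)$ gives the first claim. By
\eqref{eq:cocycle},
\[
\Gamma_d(u|_{\sigma'})=\Gamma_{d_\eps}(u|_{\sigma'})\,
\Gamma_{d-d_\eps}(u|_{\sigma'}+d_\eps\hbar).
\]
At $\hbar=\omega$ the argument of the last factor is $u|_\sigma$ by
\eqref{eq:shift}, and its denominators $u_i|_\sigma+k\omega$ are non-zero by
$(*)$. Take residues, multiply by $Q^d$ and sum over $d$.
\end{proof}

For $L$ we use the virtual localization formula \cite{gp}, which for toric $X$
reads as follows. Each component of a $T$-fixed stable map
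$f\colon\Sigma\to X$ is either contracted to a fixed point, or is a cover
$f_\eps$ whose special points lie over fixed points. Each component $M$ of the
fixed locus in $\overline M_{0,n}(X,d)$ is a quotient of a product of spaces
$\overline M_{0,k}$ by a finite group. The virtual integral of a class
$\alpha$ is $\sum_M\int_M\alpha/e_T(N^{\rm vir})$. Here $N^{\rm vir}$ is the
moving part of
\[
\chi(f^*TX)+\operatorname{Def}(\Sigma)-\operatorname{aut}(\Sigma),
\]
where $\chi=H^0-H^1$ and $\Sigma$ is regarded as a marked curve.

\begin{lemma}\label{lem:Lpoles}
The coefficients of $L^\sigma$ are rational in $\hbar$. Their non-zero poles
are simple and lie at weights of edges leaving $\sigma$. For
$\eps\colon\sigma\to\sigma'$ of weight $\omega$,
\[
\Res_{\hbar=\omega}L^\sigma=-c_\eps\,L^{\sigma'}|_{\hbar=\omega}.
\]
\end{lemma}

\begin{proof}
Compute $(L^\sigma,b)$ from \eqref{eq:L} by localization. A fixed component
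$M$ contributes only if the first marking maps to $\sigma$. If that marking
lies on a contracted component of the curve, then $\psi_1$ is nilpotent on
$M$, and the contribution is polynomial in $\hbar^{-1}$. Otherwise it lies on
a cover $f_\eps$, for an edge $\eps\colon\sigma\to\sigma'$ of some weight
$\omega$ and multiplicity $m$. Then $\psi_1=-\omega$, and the contribution is
$(\omega-\hbar)^{-1}$ times a quantity independent of $\hbar$. This proves the
first two claims.

Fix $\eps$ and remove this cover from the curve. What remains is a fixed
stable map of degree $d-d_\eps$, whose first marking is the former node and
maps to $\sigma'$. The one exception is $(n,d)=(0,d_\eps)$, where nothing
remains and the second marking lies over $\sigma'$. In this way the components
$M$ belonging to $\eps$ correspond bijectively to the terms in the
localization formula for $(L^{\sigma'},b)$. The exception corresponds to the
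term $(\phi_{\sigma'},b)$.

By the normalization sequence, attaching the cover multiplies the localized
twisted virtual class by
\begin{equation}\label{eq:attach}
\frac1m\cdot
\frac{\be\bigl(\chi(f_\eps^*\mV)-\mV|_{\sigma'}\bigr)}
{e_T\bigl(\chi(f_\eps^*TX)^{\rm mov}-T_{\sigma'}X\bigr)}
\cdot\frac{1}{-\omega-\psi_1}.
\end{equation}
The first factor accounts for the deck transformations. The last comes from
smoothing the node and is absent in the exceptional case; in it, $\psi_1$
belongs to the remaining curve. It is exactly the descendant insertion of
$L^{\sigma'}$ at $\hbar=\omega$. The infinitesimal automorphism of the
two-pointed cover has weight zero and does not contribute.

We compute the middle factor. Let $\mL$ be an equivariant line bundle with
weight $y$ at $\sigma'$ and $\deg f_\eps^*\mL=\nu$. The weights of
$H^0(f_\eps^*\mL)$ are $y+k\omega$ for $0\le k\le\nu$, and those of
$H^1(f_\eps^*\mL)$ are $y+k\omega$ for $\nu<k<0$. So the weights of
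$\chi(f_\eps^*\mL)-\mL|_{\sigma'}$, with their signs, are the factors of
$[y]_\nu$ at $\hbar=\omega$. Apply this to $\mV$ and to
$TX=\sum_{i}\mO(D_i)-\mO^{\oplus r}$. Exactly one zero weight occurs. It comes
from the index $i\in\sigma'\setminus\sigma$ and the factor
$u_i|_{\sigma'}+m\hbar=m(\hbar-\omega)$. Hence the middle factor is the value
of $m(\hbar-\omega)\Gamma_{d_\eps}(u|_{\sigma'})$ at $\hbar=\omega$.

The first two factors of \eqref{eq:attach}, times $Q^{d_\eps}$, therefore give
$c_\eps$. The components belonging to $\eps$ contribute
$c_\eps(\omega-\hbar)^{-1}(L^{\sigma'}|_{\hbar=\omega},b)$ in total, and the
formula follows.
\end{proof}

\begin{corollary}\label{cor:laurent}
The coefficients of $\Upsilon$ are Laurent polynomials in $\hbar$.
\end{corollary}

\begin{proof}
By $(*)$, the two factors of a term $I^\sigma L^\sigma$ in \eqref{eq:sum} have
no common non-zero pole. So a pole of $\Upsilon$ at $\omega\ne0$ is at most
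simple. Its residue is a sum over the edges $\eps\colon\sigma\to\sigma'$ of
weight $\omega$. Such an edge contributes
$c_\eps(I^\sigma L^{\sigma'})|_{\hbar=\omega}$ through the pole of
$I^{\sigma'}$, and the negative of this through the pole of $L^\sigma$.
\end{proof}

\subsection{The pole at $\hbar=0$}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
We show by induction on $|d|$ that $\Upsilon_d$ has no negative powers of
$\hbar$. We know that $\Upsilon_0=1$. Let $d\ne0$ and fix a maximal cone
$\sigma$. By (T3) there is $k\le N$ with $k\notin\sigma$ and
$u_k\cdot d\ne0$. The set $S=\sigma\cup\{k\}$ is not a cone. Applying
$L(\tau)$ to \eqref{eq:bat2} and using \eqref{eq:intertwine}, we get
\[
h(\nabla_u)\prod_{i\in S}\nabla_{u_i}\,\Upsilon
=g(\nabla_u)\,Q^\beta\Upsilon .
\]
Compare the coefficients of $Q^d$. Recall that $\beta\ne0$, and that
$\nabla_x-\hat x$ is independent of $\hbar$ and vanishes at $Q=0$. By the
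induction hypothesis,
\[
h(u+d\hbar)\prod_{i\in S}\bigl(u_i+(u_i\cdot d)\hbar\bigr)\,\Upsilon_d
\]
has no negative powers of $\hbar$. Cancel the invertible factor $h$ and
restrict to $\sigma$. Since $u_k|_\sigma=0$, we find that
\[
(u_k\cdot d)\,\hbar\,
\prod_{i\in\sigma}\bigl(u_i|_\sigma+(u_i\cdot d)\hbar\bigr)\cdot
\Upsilon_d|_\sigma
\]
is regular at $\hbar=0$. The product over $i\in\sigma$ does not vanish there,
so $\Upsilon_d|_\sigma$ has at most a simple pole at $\hbar=0$. By
Corollary \ref{cor:laurent} and \eqref{eq:nores}, its coefficients are Laurent
polynomials with no $\hbar^{-1}$ term. Hence they are polynomials. This holds
for every $\sigma$, which completes the induction.

Thus $\Upsilon\in H_T[\hbar]_K\fps{Q}$. Setting the equivariant parameters of
$T$ to zero gives the theorem.
\end{proof}

\section{Examples}\label{sec:ex}

The three steps can be seen in degree one for $X=\Proj^1$ and $\mV=\mO(k)$,
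$k\ge0$. Let $\sigma,\sigma'$ be the fixed points and $w$ the weight of
$T_\sigma X$. Put $y=\lambda+c_1^T(\mV)|_{\sigma'}$ and
$E(\hbar)=\prod_{m=1}^k(y+m\hbar)$. Localization on
$\overline M_{0,2}(\Proj^1,1)=\Proj^1\times\Proj^1$ gives
\begin{align*}
\Upsilon_1|_{\sigma'}
&=\frac{E(\hbar)}{\hbar(\hbar-w)}-\frac{E(w)}{w(\hbar-w)}
+\frac1\hbar\Bigl(\frac{E(w)}{w}-\tau_1|_{\sigma'}\Bigr)\\
&=\frac1\hbar\Bigl(\frac{E(\hbar)-E(w)}{\hbar-w}-\tau_1|_{\sigma'}\Bigr).
\end{align*}
The three terms in the first line come from $I^{\sigma'}$, $L^\sigma$ and
$L^{\sigma'}$. The poles at $\hbar=w$ cancel, the pole at $\hbar=0$ is simple,
and the choice $\tau_1|_{\sigma'}=(E(w)-E(0))/w$ removes it.

For a numerical check, take $(X,\mV)=(\Proj^7,\mO(9))$, with hyperplane class
$p$ and with $\lambda$ and the parameters of $T$ set to zero. By the string
equation, $L(0)1$ has no $\hbar^{-1}$ term. So \eqref{eq:nores} says that
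$\tau_1$ is the coefficient of $\hbar^{-1}$ in
\[
\frac{\prod_{m=1}^9(9p+m\hbar)}{(p+\hbar)^8}
=362880\,\hbar+6336144\,p+34138908\,\frac{p^2}{\hbar}+\cdots .
\]
Hence $\tau=34138908\,p^2Q+O(Q^2)$. This agrees with the flat co-ordinates
computed in \cite[Section 6]{iri-gmt}.

\end{document}
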